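\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry}
\renewcommand{\labelenumi}{\roman{enumi})}
\numberwithin{equation}{section}
\newcommand{\ee}{\varepsilon}
\newcommand{\rD}{{\rm D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\begin{document}

\title{Chaos in AdaBoost: Positive Lyapunov exponents on an open set of initial weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
AdaBoost trains a classifier by repeatedly reweighting a finite set of examples, and the weights evolve under a piecewise-smooth map of a simplex. Numerical signs of chaos in this map were reported in 2004. It was shown recently that the weights need not approach a cycle, but by a contracting mechanism and for a set of initial weights of measure zero. In this paper we prove that AdaBoost can be chaotic. We construct a training set for which every run starting near the uniform distribution has a positive Lyapunov exponent. Almost every such run selects a sequence of hypotheses with positive entropy and does not approach a cycle. The same construction shows that AdaBoost can approximate any smooth map on a trapping region, and that the weights can have arbitrarily many positive Lyapunov exponents while the hypotheses are selected periodically and without ties. The proofs require no computer calculations.
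\end{abstract}

\section{Introduction}
\label{sec:intro}

Boosting algorithms build an accurate classifier by combining many inaccurate ones. The best known is the AdaBoost algorithm of Freund and Schapire \cite{FrSc97,ScFr12}. It maintains a weight for each training example, selects a hypothesis with small weighted error, and shifts weight towards the examples that this hypothesis gets wrong. The long-term behaviour of the weights determines the classifier that is produced.

We study {\em exhaustive} (or {\em optimal}) AdaBoost, in which a hypothesis of least error is always selected. An {\em instance} consists of a finite set of examples $i$ and a finite set of hypotheses $u$, each specified by the set $S_u$ of examples that it misclassifies. Let $\cP$ be the open simplex of positive probability vectors on the examples. The {\em error} of $u$ at $d \in \cP$ is $d(S_u) = \sum_{i \in S_u} d_i$. In round $t = 0,1,\ldots$ the algorithm selects a hypothesis $u_t$ of least error at $d(t)$ and puts $d(t+1) = f_{u_t}(d(t))$, where
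\begin{equation}
f_u(d)_i = \begin{cases}
\dfrac{d_i}{2 \ee}, & i \in S_u, \\[3mm]
\dfrac{d_i}{2(1-\ee)}, & i \notin S_u,
\end{cases}
\qquad \ee = d(S_u).
\label{eq:f}
\end{equation}
We call any such sequence a {\em run}, so our results hold however ties are broken. A run {\em converges to a cycle} if there exists $\ell \ge 1$ such that $d(n \ell + t)$ converges as $n \to \infty$ for each $t$. Lyapunov exponents are the growth rates of
\begin{equation}
J_t = \rD \left( f_{u_{t-1}} \circ \cdots \circ f_{u_0} \right)(d(0)),
\label{eq:J}
\end{equation}
acting on vectors tangent to $\cP$. If no tie occurs, $J_t$ is the derivative of $d(t)$ with respect to $d(0)$. The instances below all satisfy the {\em weak learning condition}, that the least error is bounded by a constant smaller than $\frac12$ throughout $\cP$, and their hypothesis classes are closed under negation.

Breiman \cite{Br00,Br01} conjectured that AdaBoost behaves as an ergodic dynamical system. Rudin, Daubechies and Schapire \cite{RuDa04} found stable cycles of \eqref{eq:f} and used them to show that AdaBoost need not maximise the margin. They also reported a numerical example with indications of chaos, and later asked whether the weights always converge to a cycle \cite{RuSc12}. Cycles are studied further in \cite{Sn22}. Belanich and Ortiz \cite{BeOr12,BeOr15} considered randomly chosen initial weights and obtained convergence of time averages under conditions that include the eventual absence of ties.

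The question of \cite{RuSc12} was answered negatively in 2026 by Wang \cite{Wa26} with a computer-assisted proof. That example is a product of two small instances which contract towards a periodic orbit at incommensurable rates, so the weights accumulate on finitely many points but visit them with an irrational frequency. The result covers only product distributions, and these have measure zero. It leaves open whether AdaBoost can be chaotic, and whether it must cycle for almost all initial weights.

The purpose of this paper is to settle both questions. We construct an instance for which every run from a neighbourhood of the uniform distribution has a positive Lyapunov exponent. For almost every such run the sequence of hypotheses has positive entropy and the weights do not converge to a cycle (Theorem \ref{th:main}). We also show that ratios of weights can follow any given smooth map to any given accuracy per iterate (Theorem \ref{th:universal}), in the spirit of a result for replicator dynamics in \cite{AnFr21}. Consequently the weights can be chaotic, with any number of positive Lyapunov exponents, even when the hypotheses are periodic and there are no ties (Theorem \ref{th:periodic}).

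Our main device is a {\em timetable}. If all selected errors are very small, each weight roughly halves in every round until its example is misclassified, and so the hypotheses form a queue. This picture is due to Breiman \cite[\S 9.1]{Br00}, and it underlies the cycles found in \cite{RuDa04} when each hypothesis errs on just one example. We use a long cycle of this kind as a clock and insert a few interacting hypotheses at widely separated times. One period of the timetable defines an induced map that we can design almost freely. To pass from this map to chaos we construct a trapping region and an invariant expanding cone. Cone criteria are classical \cite{Al68,Mi80}, and their combination with an induced map and a trapping region is the method used by Glendinning and Simpson \cite{GlSi21} for the border-collision normal form.

The paper proceeds from a model to its realisation. In \S\ref{sec:networks} we define the networks that serve as limiting forms of the induced map. In \S\ref{sec:lorenz} we give a network for an expanding interval map and in \S\ref{sec:smooth} networks for smooth maps. In \S\ref{sec:balance} we put any such network into a standard form.

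In \S\ref{sec:instance} we convert the standard form into an instance, and in \S\ref{sec:induced} we show that AdaBoost keeps to the timetable. The trapping region is obtained in \S\ref{sec:trapping} and the cone in \S\ref{sec:cone}. The three theorems are proved in \S\ref{sec:chaos}, and \S\ref{sec:conc} describes their limitations and some remaining problems.

Throughout, $\log$ has base $2$, $\ln$ is the natural logarithm, and $|\cdot|$ is the maximum norm or the corresponding operator norm.

\section{Networks}
\label{sec:networks}

The nodes in the following definition will become hypotheses, and the terms will become examples.

\begin{definition}
A {\em network} is a finite set $V$ of {\em nodes}, partitioned into an ordered list of at least two {\em stages}. Each stage is a single node or a {\em pair} of nodes. Each node $u$ has a non-empty finite list of {\em terms}. A term $e$ of $u$ consists of a coefficient $c_e > 0$ and a possibly empty set $I_e \subset V \setminus \{u\}$ of {\em inputs}, where the nodes of $I_e \cup \{u\}$ lie in distinct stages.
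\end{definition}

For $y \in \R^V$ and $I \subset V$ write $y(I) = \sum_{v \in I} y_v$. Let
\begin{equation}
\phi_u(y) = -\log \sum_e c_e 2^{y(I_e)}, \qquad \Delta_u(y) = \phi_u(y) - y_u,
\label{eq:phi}
\end{equation}
where the sum is over the terms of $u$. In particular a single term with coefficient $1$ gives $\phi_u(y) = -y(I_e)$.

An {\em ordering} $\sigma$ designates a first and a second node in every pair. A {\em sweep} with ordering $\sigma$ goes through the stages in turn and replaces $y_u$ by
\begin{equation}
\begin{cases}
\phi_u(y), & \text{if $u$ is alone in its stage}, \\
\phi_u(y) - \frac12, & \text{if $u$ is the first node of a pair}, \\
\phi_u(y) + \frac12, & \text{if $u$ is the second node of a pair},
\end{cases}
\label{eq:sweep}
\end{equation}
always using the current value of $y$. This defines a smooth map $G_\sigma : \R^V \to \R^V$. The {\em demand} of $u$ in a sweep is the value of $\Delta_u$ when its stage is reached. A sweep is {\em $\beta$-legal} if in every pair the demand of the second node exceeds that of the first by at most $\beta$, and is {\em legal} if it is $0$-legal.

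\begin{definition}
Let $X \subset \R^D$ be compact and non-empty, let $\Sigma$ be a set of orderings, and let $g_\sigma : \R^D \to \R^D$ be smooth for each $\sigma \in \Sigma$. The network {\em carries} the maps $g_\sigma$ on $X$ if there are global smooth coordinates $(x,w)$ on $\R^V$ such that, writing $(x',w') = G_\sigma(x,w)$,
\begin{enumerate}
\item $G_\sigma(x,0) = (g_\sigma(x),0)$ for all $x \in \R^D$ and $\sigma \in \Sigma$,
\item there is a norm $\| \cdot \|$ for $w$ in which $\left\| \frac{\partial w'}{\partial w}(x,0) \right\| < 1$ for all $x \in X$ and $\sigma \in \Sigma$, and
\item for $x \in X$, every legal sweep from $(x,0)$ has its ordering $\sigma$ in $\Sigma$, has all demands in $(-1,1)$, and satisfies $g_\sigma(x) \in {\rm int}(X)$.
\end{enumerate}
\label{df:carry}
\end{definition}

\section{A network for an expanding interval map}
\label{sec:lorenz}

Let $X = \left[ -\frac35, \frac35 \right]$ and
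\begin{equation}
\psi(x) = \log \frac{1 + 2^x}{2}, \qquad h(x) = x + \psi(x), \qquad g_\sigma(x) = h(x) - \frac{\sigma}{2}, \quad \sigma = \pm 1.
\label{eq:lorenz}
\end{equation}
We have $\psi(0) = 0$ and $\frac{d\psi}{dx} = \frac{2^x}{1+2^x}$, so
\begin{equation}
\tfrac43 < \tfrac{dh}{dx} < \tfrac53 \quad \text{on $X$}.
\label{eq:slope}
\end{equation}
Consider the network with stages $\{1,2\}$, $\{3\}$, $\{4\}$, $\{5\}$ and
\begin{equation}
\phi_1 = -y_3 - y_4, \quad \phi_2 = -y_5, \quad \phi_3 = -y_1, \quad \phi_4 = -\psi(y_1), \quad \phi_5 = -y_3 - y_4.
\label{eq:five}
\end{equation}
Node $4$ has two terms, both with coefficient $\frac12$, and the other nodes have one term. Let $\sigma = 1$ if node $1$ is first and $\sigma = -1$ if node $2$ is first.

\begin{lemma}
The network \eqref{eq:five} carries the maps \eqref{eq:lorenz} on $X$.
\label{le:lorenz}
\end{lemma}

\begin{proof}
Put $x = y_1$ and
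\[
w_2 = y_2 + x, \qquad w_3 = y_3 + x, \qquad w_4 = y_4 + \psi(x), \qquad w_5 = y_5 - h(x).
\]
A sweep gives
\[
x' = g_\sigma(x) - w_3 - w_4, \qquad w_2' = -w_3 - w_4 - w_5, \qquad w_3' = w_4' = w_5' = 0.
\]
Thus (i) holds, and (ii) holds with $\|w\| = |w_2| + 2(|w_3| + |w_4| + |w_5|)$.

Now let $w = 0$ and $x \in X$. The demands of nodes $1$ and $2$ are $\psi(x)$ and $-\psi(x)$, so the sweep is legal exactly when $\sigma x \ge 0$. In this case \eqref{eq:slope} gives $0 \le \sigma h(x) \le 1$ and $0 \le \sigma \psi(x) \le \frac25$. Hence $|x'| \le \frac12$ and $|x' - x| = \left| \psi(x) - \frac{\sigma}{2} \right| \le \frac12$. The demands of nodes $3$, $4$ and $5$ are $x - x'$, $\psi(x) - \psi(x')$ and $h(x') - h(x)$. By \eqref{eq:slope} each has modulus at most $\frac56$, which gives (iii).
\end{proof}

\section{Networks for smooth maps}
\label{sec:smooth}

The bound on the demands restricts how far one node can move in a sweep. We can meet it by sharing each variable among many nodes.

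\begin{lemma}
Let $X \subset \R^D$ be compact and non-empty and let $g : \R^D \to \R^D$ be $C^1$ with $g(X) \subset {\rm int}(X)$. For any $\rho > 0$ there is a network without pairs that carries on $X$ a map $\tilde g$ satisfying $|\tilde g - g| < \rho$ and $|\rD \tilde g - \rD g| < \rho$ on $X$.
\label{le:smooth}
\end{lemma}

\begin{proof}
By the $C^1$ form of the Weierstrass theorem, each component $g_i$ can be approximated on $X$, together with its derivative, by a polynomial in $2^{x_1},\ldots,2^{x_D}$. Write this polynomial as $P_i - Q_i$, where $P_i$ and $Q_i$ have non-negative coefficients. By adding $\sum_j 2^{x_j}$ to both we may assume that every monomial $2^{x_j}$ occurs in $P_i$. Let $n$ bound all the degrees and let $R$ be a large integer.

The nodes are, in order, the $(i,r)$ with $1 \le i \le D$ and $1 \le r \le nR$, then $A_1,\ldots,A_D$, then $B_1,\ldots,B_D$, and then $C_1,\ldots,C_D$. Form $\hat P_i(y)$ and $\hat Q_i(y)$ from $P_i$ and $Q_i$ by replacing each monomial $2^{n_1 x_1 + \cdots + n_D x_D}$ by $2^{y(I)}$, where $I = \{ (j,r) \mid r \le n_j R \}$. Let
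\begin{align*}
\phi_{(i,r)} &= -y_{A_i} - y_{C_i}, & \phi_{A_i} &= -\log \left( 1 + \tfrac{\ln 2}{R} \hat P_i(y) \right), \\
\phi_{C_i} &= -y_{B_i}, & \phi_{B_i} &= -\log \left( 1 + \tfrac{\ln 2}{R} \hat Q_i(y) \right).
\end{align*}
These all have the form \eqref{eq:phi}.

Let $\Gamma(x) \in \R^V$ be the point with $y_{(i,r)} = x_i/R$ for all $i$ and $r$, and with $y_u = \phi_u(y)$ at all other nodes. As coordinates take $x_i = R y_{(i,1)}$ and let $w$ consist of the remaining components of $y - \Gamma(x)$. Every sweep ends in the image of $\Gamma$, so $w' = 0$ identically. This gives (i) and (ii), with
\[
\tilde g_i(x) = R \log \left( 1 + \tfrac{\ln 2}{R} P_i \right) - R \log \left( 1 + \tfrac{\ln 2}{R} Q_i \right).
\]
As $R \to \infty$ this converges to $P_i - Q_i$ on $X$, together with its derivative. So $\tilde g$ can be made as close to $g$ as required, and then $\tilde g(X) \subset {\rm int}(X)$. For $x \in X$ the demands are the components of $\Gamma(\tilde g(x)) - \Gamma(x)$. These are $O(1/R)$, so (iii) holds.
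\end{proof}

\section{Balancing a network}
\label{sec:balance}

In our instances every misclassification multiplies a weight by roughly the same factor. All examples must therefore be misclassified equally often. Also an example should be negligible whenever one of its inputs is selected. These two requirements lead to the following definition, in which stages are counted cyclically.

\begin{definition}
A network is {\em balanced} if for some $k \ge 2$
\begin{enumerate}
\item it has stages $0,\ldots,5k-1$, and stage $j$ is a pair exactly when $5$ divides $j$, and
\item every term has exactly $k-1$ inputs, and if these lie $a_1 < \cdots < a_{k-1}$ stages before the node of the term then $a_\nu \le 5 \nu - 1$ for each $\nu$.
\end{enumerate}
\label{df:balanced}
\end{definition}

\begin{proposition}
If some network carries the maps $g_\sigma$ on $X$, then so does a balanced network.
\label{pr:balance}
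\end{proposition}

The idea is to make up the number of inputs with {\em reference nodes} whose values tend to zero. These nodes need $k-1$ inputs as well, and we stabilise them by averaging.

\begin{proof}
Suppose the given network has $s$ stages and at most $q \ge 1$ inputs per term, and let $k = (q+1)s$. For $j = 0,\ldots,s-1$, old stage $j$ becomes stage $5(q+1)j$ if it is a pair and stage $5(q+1)j+1$ otherwise. Each stage congruent to $2$, $3$ or $4$ modulo $5$ consists of one reference node. The remaining stages are filled with {\em idle} nodes, each having one term with coefficient $1$ and, for the moment, no inputs.

Each reference node has two terms with coefficient $\frac12$. Counting reference nodes backwards from it, the inputs of one term are numbers $1,3,\ldots,2k-3$ and those of the other are numbers $2,4,\ldots,2k-2$. To every term of every other node we add the nearest preceding reference nodes until there are $k-1$ inputs.

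We check that $a_\nu \le 5\nu - 1$. The $5 \nu - 1$ stages preceding any stage contain at least $3 \nu - 1 \ge 2 \nu$ reference nodes. This settles the terms of reference nodes, and any term with at least $\nu$ added inputs. If a term has fewer than $\nu$ added inputs, then they all lie in these $5\nu - 1$ stages and $\nu \ge k - q$. Distinct old stages are at least $5(q+1) - 1$ apart in both directions. So every old input lies at most $5(k-q) - 4 < 5 \nu - 1$ stages back, as required.

Let $z$ be the vector of values of the reference nodes. It evolves autonomously and $z = 0$ is fixed. If the values given to reference nodes are listed chronologically, the linearisation at $z = 0$ is
\[
z_n = -\tfrac12 \left( z_{n-1} + \cdots + z_{n-2k+2} \right).
\]
A characteristic root $\zeta$ is not $1$, and multiplying the characteristic equation by $\zeta - 1$ gives $2 \zeta = 1 + \zeta^{2-2k}$. If $|\zeta| \ge 1$ this forces $\zeta^{2-2k} = 1$ and so $\zeta = 1$, a contradiction. Thus all solutions tend to zero, and the derivative $Z$ of one sweep of the reference nodes is a contraction in some norm.

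Extend each ordering in $\Sigma$ by one fixed order for every idle pair. The rest values of an idle pair are $-\frac12$ for the first node and $\frac12$ for the second, and a single idle node has rest value $0$. Let $\hat w$ be the deviation of the idle nodes from rest, and use $(z,\hat w,w)$ in place of $w$. If $z = 0$ the old nodes behave as before and the idle nodes are set to rest, so (i) of Definition \ref{df:carry} holds. The derivative in (ii) is
\[
\begin{bmatrix} Z & 0 & 0 \\ * & 0 & 0 \\ * & 0 & \frac{\partial w'}{\partial w} \end{bmatrix},
\]
where the starred blocks are bounded for $x \in X$. This is a contraction in the norm $M \|z\| + |\hat w| + \|w\|$ when $M$ is large. Finally, at $(z,\hat w,w) = 0$ the reference nodes and single idle nodes have demand $0$, while idle pairs have demands $\frac12$ and $-\frac12$. So legal sweeps use the fixed orders and (iii) holds.
\end{proof}

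\section{The training set}
\label{sec:instance}

Fix a balanced network. Given an integer $L \ge 2$, let
\begin{equation}
N = 20L, \qquad T = kN, \qquad t_j = (4j+3)L,
\label{eq:NT}
\end{equation}
and extend the numbering of the stages periodically to all $j \in \mathbb{Z}$. Stage $j$ is allotted round $t_j$, and also round $t_j + 1$ if it is a pair. Let $\tau_j$ be the mean of its rounds, so $\tau_j = t_j$ or $\tau_j = t_j + \frac12$. The allotted rounds make up six residue classes modulo $N$. All other rounds are {\em clock rounds}.

There is one hypothesis for each node, and one {\em clock} hypothesis for each of the other $N - 6$ residues. A sequence of hypotheses {\em follows the timetable} if it uses the appropriate clock in every clock round and uses the nodes of each stage, in some order, in the rounds of that stage.

We specify an example $i$ by the set $H_i$ of hypotheses that misclassify it, so $S_u = \{ i \mid u \in H_i \}$. We also give it a coefficient $c_i$ and a {\em due time} $b_i(t)$. Along a sequence that follows the timetable, due times obey
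\begin{equation}
b_i(t+1) = \begin{cases} b_i(t) + N, & u_t \in H_i, \\ b_i(t), & u_t \notin H_i, \end{cases}
\label{eq:b}
\end{equation}
so they are determined by their value in one round. There are three kinds of example.
\begin{enumerate}
\item Each clock $u$ has a {\em clock example}, with $H_i = \{u\}$ and $c_i = 1$. Here $b_i(t)$ is the first round, from $t$ onwards, that belongs to $u$.
\item Each term $e$ of a node $u$ in stage $j$ is an example, with $H_i = I_e \cup \{u\}$, $c_i = c_e$ and $b_i(t_j) = \tau_j$.
\item Each node $u$ in stage $j$ has two {\em guards} $u^+$ and $u^-$, with $c_i = 1$. For $u^\pm$ the set $H_i$ consists of $u$ and one node, chosen arbitrarily, from each of the stages $j \pm 1 + 5l$ with $l = 1,\ldots,k-1$. In round $t_j$ the due time of $u^+$ is $t_j - 2L$ and that of $u^-$ is $t_j - 6L$.
\end{enumerate}
To complete the instance we add the negation of every hypothesis, whose error set is the complement of $S_u$. Negations will never be selected, and we do not count them in $H_i$.

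Every example is misclassified in exactly $k$ of the $T$ rounds of one period. Hence $b_i(nT) - nT$ depends neither on $n$ nor on the orders used in pairs. Also, for any fixed $d \in \cP$, the mean error of the hypotheses of one period is $1/N$. So the weak learning condition holds. Notice that the number of terms and guards does not depend on $L$.

The weight of example $i$ will be comparable to $2^{b_i(t) - t - N}$, and the least error to $2^{-N}$. An example that is far from due therefore prevents the selection of every hypothesis in $H_i$, whereas one that is long overdue is negligible. Say that a node of stage $j$ is {\em waiting} from round $4jL$ up to and including the round in which it is used.

\begin{lemma}
Along a sequence that follows the timetable, every node $u$ has the following properties.
\begin{enumerate}
\item While $u$ is waiting for stage $j$, its terms have due time $\tau_j$.
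\item If $u$ is waiting in a round $t$ of its stage, every other $i \in S_u$ has $b_i(t) - t \le -L$.
\item If $u$ is not waiting in round $t$, one of its guards has $b_i(t) - t \ge L$.
\end{enumerate}
\label{le:due}
\end{lemma}

\begin{proof}
Rounds $4jL,\ldots,t_j - 1$ are clock rounds, and no $H_i$ contains both nodes of a pair. So the due times in $S_u$ are constant while $u$ waits. This gives (i), and reduces (ii) to the case $t = t_j$.

Suppose $u$ is input number $\nu$ of a term, in the order of Definition \ref{df:balanced}. This term is misclassified $\nu$ times between the start of stage $j$ and the start of stage $j + a_\nu$. Thus
\[
b_i(t_j) - t_j = \tau_{j + a_\nu} - \nu N - t_j \le 4(5\nu - 1)L + \tfrac12 - 20 \nu L \le -L.
\]
If $i \in S_u$ is a guard, \eqref{eq:b} shows that $b_i(t_j) - t_j$ is $-2L$ or $-6L$. This proves (ii).

For (iii) measure rounds and due times from $t_j$. We must treat the rounds after $u$ is used and before $T - 3L$. The due time of $u^+$ is at least $N - 2L$ once $u$ has been used, which deals with $t \le N - 3L$. Now let $1 \le l \le k-1$. The due time of $u^-$ is at least $(l+1)N - 6L$ from round $lN - 4L + 2$ onwards, which deals with $lN - 3L \le t \le lN + 4L + 2$. The due time of $u^+$ is at least $(l+1)N - 2L$ from round $lN + 4L + 2$ onwards, which deals with $lN + 4L + 2 \le t \le (l+1)N - 3L$.
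\end{proof}

\section{The induced map}
\label{sec:induced}

Let $Y = (y,\eta)$, where $y \in \R^V$ and $\eta$ has one component for each clock. Let $\xi$ be a parameter with one component $\xi_i$ for each term and guard, and put $\xi_i = 0$ for clock examples. We look for weights of the form
\begin{equation}
d_i(t) = c_i \, 2^{\xi_i + b_i(t) - t - N + Y(H_i)},
\label{eq:ansatz}
\end{equation}
where $Y$ varies with $t$ and $\xi$ does not. Put $k_v = k$ if $v$ is a node and $k_v = 1$ if $v$ is a clock. When $u$ is used and has error $\ee$, we update $Y$ by
\begin{equation}
Y_v \mapsto Y_v - \frac{\log(1-\ee)}{k_v} +
\begin{cases} \log \frac{1-\ee}{\ee} - N, & v = u, \\ 0, & v \ne u. \end{cases}
\label{eq:Y}
\end{equation}
Since $\sum_{v \in H_i} 1/k_v = 1$, equations \eqref{eq:b} and \eqref{eq:Y} change the exponent in \eqref{eq:ansatz} by $-1 - \log \ee$ if $i \in S_u$, and by $-1 - \log(1-\ee)$ otherwise. So they reproduce \eqref{eq:f} exactly.

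\begin{definition}
The {\em induced map} $F_\sigma$ is the composition of the updates \eqref{eq:Y} over rounds $0,\ldots,T-1$ of the timetable with ordering $\sigma$, where each $\ee$ is computed from \eqref{eq:ansatz}.
\end{definition}

This map depends on $\xi$ and $L$. It is defined and smooth wherever all the errors used are less than $1$, whether or not the weights sum to $1$. By periodicity the same maps describe every later period.

\begin{lemma}
Let $K \subset \R^V$ be compact. As $L \to \infty$, uniformly for $y \in K$ and $|\eta|, |\xi| \le 1/L$, the map $F_\sigma$ is defined, and it and its derivative differ by $o(1)$ from the map $(y,\eta) \mapsto (G_\sigma(y),0)$ and its derivative. The $\eta$-component of $F_\sigma$ is $O(T 2^{-N})$. In all intermediate rounds $\eta = o(1)$ and $y$ is within $o(1)$ of its value in the corresponding sweep.
\label{le:approx}
\end{lemma}

\begin{proof}
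We compare each update with an ideal one, on sets where $|Y|$ is bounded independently of $L$. In the round of clock $u$ we have $\ee = 2^{\eta_u - N}$. The update sets $\eta_u$ to exactly $0$ and changes the other components by amounts that are $O(2^{-N})$, together with their derivatives. The ideal update only sets $\eta_u$ to $0$, so is linear with norm $1$.

If a node $u$ of stage $j$ is used in round $t$, Lemma \ref{le:due} gives
\begin{equation}
\ee = 2^{\tau_j - t - N} \Big( 2^{y_u} \sum_e c_e 2^{\xi_e + y(I_e)} + O(2^{-L}) \Big).
\label{eq:nodeError}
\end{equation}
The remainder is a sum of boundedly many exponentials in $y$, so its derivative is also $O(2^{-L})$. Thus $-\log \ee - N = \Delta_u(y) + t - \tau_j + O(1/L)$ in $C^1$. The update is therefore within $O(1/L)$ in $C^1$ of the ideal update $y_u \mapsto \phi_u(y) + t - \tau_j$, which is \eqref{eq:sweep}.

A period has fewer than $T$ clock rounds and exactly $6k$ other rounds, and the ideal updates in the latter do not depend on $L$. So every partial composition is within $O(1/L + T 2^{-N})$ in $C^1$ of the ideal one. In particular the iterates do stay bounded. Finally, each $\eta_u$ is set to $0$ during the period and changes by $O(2^{-N})$ in every round that is not its own.
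\end{proof}

\begin{proposition}
Let $K \subset \R^V$ be compact and $0 < \beta < \frac12$. Suppose that in every $\beta$-legal sweep from $K$ all demands have modulus at most $1 - \beta$. Let $L$ be sufficiently large, $y \in K$ and $|\eta|, |\xi| \le 1/L$, and suppose that \eqref{eq:ansatz} gives $d(0) \in \cP$. Then every run from $d(0)$ follows the timetable in rounds $0,\ldots,T-1$, with an ordering for which the sweep from $y$ is $\beta$-legal. In each round, every hypothesis not permitted by the timetable has error at least $2^{\beta/2}$ times the least error.
\label{pr:timetable}
\end{proposition}

\begin{proof}
Suppose inductively that before round $t$ the run has followed the timetable and the orders used have been $\beta$-legal. Complete these to a $\beta$-legal sweep by choosing legal orders in the later pairs, and let $\Delta_v$ denote its demands. Put $E_v = N + \log d(t)(S_v)$. By \eqref{eq:ansatz}, \eqref{eq:nodeError} and Lemmas \ref{le:due} and \ref{le:approx},
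\begin{align*}
E_v &= r + o(1), && \text{if $v$ is a clock whose next round is $t + r$, $r \ge 0$}, \\
E_v &\ge L - O(1), && \text{if $v$ is a node that is not waiting}, \\
E_v &\ge \tau_j - t - \Delta_v - o(1), && \text{if $v$ is waiting for stage $j$}.
\end{align*}
In the rounds of stage $j$ the last line is an equality up to $o(1)$. At least two of the four rounds before $t$ are clock rounds, and their clock examples have weight at least $2^{-5}$. Every negation misclassifies one of these two examples, so has $E_v \ge N - 5$. It remains to compare the clocks and the waiting nodes, and we omit the $o(1)$ terms.

In a clock round the scheduled clock has $E_v = 0$. Other clocks have $E_v \ge 1$, and waiting nodes have $E_v \ge \beta$ because $\tau_j - t \ge 1$. In the round of a single node, this node has $E_v \le 1 - \beta$ and all clocks have $E_v \ge 1$.

In the first round of a pair its nodes have $E_v = \frac12 - \Delta_v \le \frac32$, and all clocks have $E_v \ge 2$. One of the two nodes is therefore selected, and the demand of the other exceeds its demand by at most $o(1)$. So the order is $\beta$-legal. In the second round the remaining node has $E_v = -\frac12 - \Delta_v \le \frac12$ and all clocks have $E_v \ge 1$. In every case the gap is at least $\beta - o(1)$, which completes the induction.
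\end{proof}

\section{A trapping region for the induced map}
\label{sec:trapping}

From now on the balanced network carries maps $g_\sigma$, $\sigma \in \Sigma$, on $X$. For $\delta > 0$ let
\begin{equation}
K_\delta = \left\{ (x,w) \,\middle|\, x \in X, \, \|w\| \le \delta \right\}, \qquad
\Omega = K_\delta \times \left\{ \eta \,\middle|\, |\eta| \le 1/L \right\}.
\label{eq:Omega}
\end{equation}
We always choose $\delta$ sufficiently small first, and then $L$ sufficiently large.

\begin{proposition}
Let $Y_0 \in \Omega$ and $|\xi| \le 1/L$, and suppose that \eqref{eq:ansatz} gives $d(0) \in \cP$. Then every run from $d(0)$ follows the timetable forever, its successive orderings $\sigma_0,\sigma_1,\ldots$ belong to $\Sigma$, and
\begin{equation}
Y_{n+1} = F_{\sigma_n}(Y_n) \in {\rm int}(\Omega), \qquad \text{for all $n \ge 0$}.
\label{eq:orbit}
\end{equation}
The weights remain in a compact subset of $\cP$.
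\label{pr:trap}
\end{proposition}

\begin{proof}
There exists $\beta \in \left( 0, \frac12 \right)$ such that every $\beta$-legal sweep from $K_\beta$ has its ordering in $\Sigma$, has all demands of modulus at most $1 - \beta$, and ends with $x'$ at distance at least $\beta$ from the complement of $X$. Otherwise we could let $\beta \to 0$ along a sequence of counterexamples with a common ordering, and a limit would contradict Definition \ref{df:carry}(iii).

By (i) and (ii) of that definition there exists $\kappa < 1$ such that, for small $\delta \le \beta$, we have $\|w'\| \le \kappa \|w\|$ on $K_\delta$ for all $\sigma \in \Sigma$. Now Proposition \ref{pr:timetable} applies with $K = K_\delta$, and Lemma \ref{le:approx} gives $Y_1 \in {\rm int}(\Omega)$ for large $L$. The weights still sum to $1$, so the argument repeats. The last assertion holds because the exponents in \eqref{eq:ansatz} stay bounded.
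\end{proof}

Next we show that this proposition applies to an open set of initial weights. Let $\eta_*$ be the component of $\eta$ for the clock of round $-1$, let $\hat\eta$ consist of the other components, and let
\begin{equation}
\cA = \left\{ (y,\hat\eta,\xi) \,\middle|\, y \in {\rm int}(K_\delta), \, |\hat\eta| < \tfrac{1}{2L}, \, |\xi| < \tfrac{1}{L} \right\}.
\end{equation}

\begin{lemma}
For each point of $\cA$ there is a unique $\eta_*$ for which \eqref{eq:ansatz} gives $d(0) \in \cP$. It satisfies $|\eta_*| < 1/L$ and $\partial \eta_* / \partial y = o(1)$. The resulting map $\Theta : \cA \to \cP$ is a smooth submersion.
\label{le:Theta}
\end{lemma}

\begin{proof}
For $1 \le r \le L-1$, round $-r$ belongs to a clock $u$, and its example has weight $2^{\eta_u - r}$ in round $0$. The other clock examples have total weight $O(2^{-L})$. A term or guard was last misclassified in a round $t \le -L$, so $b_i(0) \le N - L + \frac12$ by Lemma \ref{le:due}. Its weight is thus $O(2^{-L})$, as is its derivative with respect to $y$.

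The condition $\sum_i d_i(0) = 1$ therefore reads $2^{\eta_*} = 2 - 2^s + O(2^{-L})$, where $s$ depends only on $\hat\eta$ and $|s| \le \frac{1}{2L}$. This gives the claims about $\eta_*$. The components of $\hat\eta$ and $\xi$ scale all the weights but one independently, so $\Theta$ is a submersion.
\end{proof}

Thus $\Theta(\cA)$ is open. Let $U$ be a ball in $\cP$ whose closure lies in $\Theta(\cA)$. A submersion is locally a projection, so by compactness there is a constant $M$ with
\begin{equation}
{\rm Leb}(E) \le M \, {\rm Leb} \left( \Theta^{-1}(E) \right), \qquad \text{for all Borel sets $E \subset U$}.
\label{eq:Leb}
\end{equation}

\section{An invariant expanding cone}
\label{sec:cone}

Suppose there are smooth coordinates $x = (\theta,r)$ on an open set containing $X$ and every $g_\sigma(X)$. Here $\theta$ has $p \ge 1$ components and $r$ may be absent. The components of $\theta$ may be angles, in which case we lift them to $\R$ when taking differences. Suppose that $X$ is convex in these lifted coordinates. We write tangent vectors with dots and their images with primes. Suppose there are constants $\mu > \Lambda > 1$ such that, for all $x \in X$ and $\sigma \in \Sigma$, the derivative $\rD g_\sigma(x)$ satisfies
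\begin{equation}
|\dot\theta' - \mu \dot\theta| < \mu - \Lambda \quad \text{and} \quad |\dot r'| < 1, \qquad \text{whenever $|\dot r| \le |\dot\theta| = 1$}.
\label{eq:expanding}
\end{equation}
For $\gamma > 0$ define the cone
\begin{equation}
\cC = \left\{ (\dot\theta, \dot r, \dot w, \dot\eta) \,\middle|\, |\dot r| \le |\dot\theta|, \, \|\dot w\| \le \gamma |\dot\theta|, \, |\dot\eta| \le |\dot\theta| \right\}.
\end{equation}

\begin{lemma}
Let $\gamma$ be sufficiently small, and then choose $\delta$ and $L$. For all $Y \in \Omega$, $|\xi| \le 1/L$ and $\sigma \in \Sigma$, the derivative $\rD F_\sigma(Y)$ maps $\cC$ into itself and multiplies $|\dot\theta|$ by at least $\Lambda$ on $\cC$. Likewise, if two points of $\Omega$ differ by a vector in $\cC$, then so do their images under $F_\sigma$, and the norm of their difference in $\theta$ grows by a factor of at least $\Lambda$.
\label{le:cone}
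\end{lemma}

\begin{proof}
Take a vector in $\cC$ with $|\dot\theta| = 1$. By Definition \ref{df:carry}(i), its image under the derivative of $(y,\eta) \mapsto (G_\sigma(y),0)$ at a point with $w = 0$ has $\dot x' = \rD g_\sigma \dot x + O(\gamma)$ and $\dot w' = \frac{\partial w'}{\partial w} \dot w$. So for small $\gamma$
\begin{equation}
|\dot\theta' - \mu \dot\theta| < \mu - \Lambda, \qquad |\dot r'| < 1, \qquad \|\dot w'\| < \gamma, \qquad |\dot\eta'| < 1.
\label{eq:image}
\end{equation}
By compactness these inequalities hold with a uniform margin on $K_\delta$ for small $\delta$. By Lemma \ref{le:approx} they then hold for $\rD F_\sigma$ on $\Omega$. They imply that $|\dot\theta'| > \Lambda$ and that the image lies in $\cC$. For a fixed initial vector, \eqref{eq:image} defines a convex set of images. So the statement about differences follows by integrating along a line segment in $\Omega$.
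\end{proof}

The cone gives expansion of $Y$. Since $Y$ is an auxiliary variable, we must also check that the expansion is visible in the weights.

\begin{proposition}
For every run from $\Theta(\cA)$ there are a $p$-dimensional space $W$ of vectors tangent to $\cP$ and a constant $c > 0$ such that
\begin{equation}
|J_t v| \ge c \, \Lambda^{t/T} |v|, \qquad \text{for all $v \in W$ and $t \ge 0$}.
\label{eq:growth}
\end{equation}
\label{pr:lyap}
\end{proposition}

\begin{proof}
Choose a preimage of $d(0)$ in $\cA$ and vary only its coordinate $\theta$, with velocity $\dot\theta_0$. Let $v$ be the resulting velocity of $d(0)$. By Lemma \ref{le:Theta} the velocity $\dot Y_0$ lies in $\cC$. Differentiate \eqref{eq:orbit} with the orderings held fixed. Lemma \ref{le:cone} gives $\dot Y_n \in \cC$ and $|\dot\theta_{n+1}| \ge \Lambda |\dot\theta_n|$ for all $n$.

On $\cC$ the norm of $\dot Y$ in the coordinates $(y,\eta)$ is comparable to $|\dot\theta|$. So there is a fixed $\ell$ with $|\dot Y_{n+\ell}| \ge 2 |\dot Y_n|$ for all $n$. By \eqref{eq:Y}, the increment $Y_{n+\ell} - Y_n$ depends only on the hypotheses used and their errors. It is therefore one of finitely many smooth functions of $d(nT)$. The weights stay in a compact subset of $\cP$, so there is a constant $M$ with
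\[
|\dot Y_n| \le |\dot Y_{n+\ell} - \dot Y_n| \le M |J_{nT} v|.
\]
The case $n = 0$ shows that $\dot\theta_0 \mapsto v$ is injective, and we let $W$ be its image. The general case gives \eqref{eq:growth} when $T$ divides $t$. The other values of $t$ follow because the derivative of a single update is bounded along the run.
\end{proof}

\section{Chaos in AdaBoost}
\label{sec:chaos}

We first explain how to bring the uniform distribution into $U$, by duplicating examples as in \cite{Wa26}. Choose a rational point of $U$, with components $m_i/m$, and replace example $i$ by $m_i$ copies. Summing over copies is a linear map $\Pi$ from the new simplex onto the old one. It preserves all errors and commutes with the updates \eqref{eq:f}. The set $\Pi^{-1}(U)$ is an open neighbourhood of the uniform distribution, the measure of $\Pi^{-1}(E)$ is at most a constant times that of $E$, and \eqref{eq:growth} passes to any linear lift of $W$. So it suffices to prove Theorems \ref{th:main} and \ref{th:periodic} for the ball $U$ of \S\ref{sec:trapping}.

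\begin{theorem}
There exist an instance satisfying the weak learning condition, an open neighbourhood $U \subset \cP$ of the uniform distribution, and constants $\lambda, M > 0$ with the following properties.
\begin{enumerate}
\item Every run from $U$ satisfies
\[
\liminf_{t \to \infty} \frac{1}{t} \ln |J_t| \ge \lambda.
\]
\item For any word of $t$ hypotheses, the set of points of $U$ from which a run can begin with this word has Lebesgue measure at most $M e^{-\lambda t}$.
\item For almost every $d(0) \in U$, every run from $d(0)$, and every $t \ge 1$, at least $e^{\lambda t}/M$ different words of length $t$ occur infinitely often in the sequence of selected hypotheses.
\item For almost every $d(0) \in U$, no run from $d(0)$ converges to a cycle.
\end{enumerate}
\label{th:main}
\end{theorem}

\begin{proof}
Balance the network of Lemma \ref{le:lorenz} by Proposition \ref{pr:balance} and form the instance of \S\ref{sec:instance}. By \eqref{eq:slope}, condition \eqref{eq:expanding} holds with $\theta = x$, $\mu = \frac32$ and $\Lambda = \frac43$. Put $\lambda = \frac{1}{T} \ln \frac43$. Then (i) follows from Proposition \ref{pr:lyap}.

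For (ii), take two points of $\cA$ that differ only in $x$, with values $x_0$ and $\tilde x_0$. By Lemma \ref{le:Theta} the corresponding points of $\Omega$ differ by a vector in $\cC$. Suppose that they have runs with the same first $n$ orderings. Both orbits stay in $\Omega$, so Lemma \ref{le:cone} gives
\[
\left( \tfrac43 \right)^n |x_0 - \tilde x_0| \le |x_n - \tilde x_n| \le \tfrac65.
\]
The initial weights that admit $n$ given orderings form a relatively closed subset of $U$. By Fubini's theorem and \eqref{eq:Leb} its measure is $O \big( (3/4)^n \big)$. A word of $t$ hypotheses determines $\lfloor t/T \rfloor$ orderings, so (ii) holds.

For (iii), fix $\ell \ge 1$, $n_0 \ge 0$, and a set $\mathcal{W}$ of fewer than $(4/3)^\ell$ words in $\{-1,1\}^\ell$. Consider the initial weights having a run in which every block of $\ell$ consecutive orderings from $\sigma_{n_0}$ onwards lies in $\mathcal{W}$. For each $j$ they are covered by $2^{n_0} (\# \mathcal{W})^j$ sets of measure $O \big( (3/4)^{j \ell} \big)$, so they form a null set. There are only countably many choices of $(\ell,n_0,\mathcal{W})$. Hence for almost every $d(0)$, and every $\ell$, at least $(4/3)^\ell$ blocks of length $\ell$ occur infinitely often in $(\sigma_n)$. Different blocks give different words of $\ell T$ hypotheses, and taking $\ell = \lfloor t/T \rfloor$ gives (iii).

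For (iv), consider the example given by the one term of node $1$. By \eqref{eq:nodeError} it has weight $\frac12 + o(1)$ just after node $1$ is selected. So in round $nT + t_0 + 2$ its weight is $\frac14 + o(1)$ if $\sigma_n = 1$ and $\frac12 + o(1)$ if $\sigma_n = -1$. If the run converged to a cycle then $(\sigma_n)$ would be eventually periodic, contrary to (iii).
\end{proof}

In this proof $k = 12$ and $T = 240L$. Before duplication the instance has $20L + 247$ examples, and it has $20L + 66$ hypotheses together with their negations.

We now turn to the networks of \S\ref{sec:smooth}. Call a run {\em $T$-regular} if its sequence of hypotheses has period $T$ and the gap between the least and second least errors is bounded away from zero.

\begin{theorem}
Let $X \subset \R^D$ be compact and non-empty, let $g : \R^D \to \R^D$ be $C^1$ with $g(X) \subset {\rm int}(X)$, and let $\rho > 0$. Then there exist an instance satisfying the weak learning condition, an open set $U' \subset \cP$, an integer $T$, and a map $\chi : \cP \to \R^D$ of the form
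\[
\chi_j(d) = \log \left( d_{i_j} / d_{i_0} \right) - \alpha_j,
\]
such that $\chi(U')$ comes within $\rho$ of every point of ${\rm int}(X)$, and every run from $U'$ is $T$-regular and satisfies
\[
\big| \chi \big( d((n+1)T) \big) - g \big( \chi(d(nT)) \big) \big| < \rho, \qquad \text{for all $n \ge 0$}.
\]
\label{th:universal}
\end{theorem}

\begin{proof}
Take the network of Lemma \ref{le:smooth} with $|\tilde g - g| < \rho/2$, balance it, form the instance, and let $U' = \Theta(\cA)$. All pairs are idle, so $\Sigma$ has one element and the two demands in each pair differ by $1 + O(\delta)$. By \eqref{eq:nodeError} and Propositions \ref{pr:timetable} and \ref{pr:trap}, every run from $U'$ is $T$-regular.

Let $i_0$ be the term of $A_1$ that comes from the summand $1$ in $\phi_{A_1}$, and let $i_j$ be the term that comes from the monomial $2^{x_j}$. By \eqref{eq:ansatz} the constants $\alpha_j$ can be chosen so that $\chi(d(nT)) = x_n + O(\delta) + o(1)$, where $x_n$ is the $x$-coordinate of $Y_n$. Also $x_{n+1} = \tilde g(x_n) + O(\delta) + o(1)$ by Lemma \ref{le:approx}, and $x_0$ ranges over ${\rm int}(X)$. The result follows by taking $\delta$ small and then $L$ large.
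\end{proof}

\begin{theorem}
For every $p \ge 1$ there exist an instance satisfying the weak learning condition, an open neighbourhood $U \subset \cP$ of the uniform distribution, and an integer $T$, such that every run from $U$ is $T$-regular and satisfies \eqref{eq:growth} with $\Lambda = \frac32$ on a space of dimension $p$. For almost every $d(0) \in U$ the run does not converge to a cycle.
\label{th:periodic}
\end{theorem}

\begin{proof}
Let $X \subset \R^{2p}$ be a product of $p$ annuli, described in polar coordinates by $\frac12 \le r_j \le 2$. Let $g$ be a smooth map which on $X$ sends each $(\theta_j,r_j)$ to $(2\theta_j,1)$. Construct the instance as in Theorem \ref{th:universal}, with $\tilde g$ so close to $g$ in $C^1$ that \eqref{eq:expanding} holds with $\mu = 2$ and $\Lambda = \frac32$. The runs are $T$-regular and Proposition \ref{pr:lyap} gives \eqref{eq:growth}.

Suppose a run converges to a cycle of length $\ell$. By \eqref{eq:Y}, the increments $Y_{n+1} - Y_n$ converge along each residue class of $n$ modulo $\ell$. So $Y_{n+\ell} - Y_n$ converges, and the limit is zero because $\Omega$ is bounded. In lifted coordinates this gives vectors $m_n \in \mathbb{Z}^p$ with
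\[
\theta_{n+\ell} - \theta_n - 2 \pi m_n \to 0.
\]
The angular part of the induced map is uniformly close to $2\theta$. Hence translating $\theta$ by $2 \pi m$ translates its lifted image by $4 \pi m$, and by uniform continuity $m_{n+1} = 2 m_n$ for all large $n$. There are thus only countably many possibilities for $\ell$ and the tail of $(m_n)$.

Now take two lifted points of $\cA$ that differ only in $\theta$ and give the same $\ell$ and the same tail. Let $\omega_n$ be the difference of their values of $\theta_n$. Then $\omega_{n+\ell} - \omega_n \to 0$, whereas Lemma \ref{le:cone} gives
\[
|\omega_{n+\ell} - \omega_n| \ge (\Lambda^\ell - 1) \Lambda^n |\omega_0|.
\]
So $\omega_0 = 0$. Therefore, with the other coordinates of $\cA$ fixed, only countably many values of $\theta$ lead to a cycle. The set of initial weights that lead to a cycle is Borel, so it is null by Fubini's theorem and \eqref{eq:Leb}.
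\end{proof}

\section{Discussion}
\label{sec:conc}

We have proved that exhaustive AdaBoost can be chaotic on an open set of initial weights. In particular, if the initial weights are drawn at random, as in \cite{BeOr15}, the algorithm can fail to cycle with positive probability. Chaos arises in two different ways. In Theorem \ref{th:main} it relies on switching and appears in the selected hypotheses. In Theorem \ref{th:periodic} it is produced by the nonlinearity of the reweighting alone. So neither a periodic sequence of hypotheses nor the absence of ties forces the weights to cycle.

The bounds on Lyapunov exponents hold for every run from $U$, including the run from the exactly uniform distribution. The statements about entropy and cycles hold almost everywhere, and we have not decided them for that one initial point. For it the example of \cite{Wa26} remains the answer to the cycling question. We have also not computed a numerical value of $L$, nor constructed an invariant measure describing the time averages of typical runs.

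Our instances are artificial. The selected hypotheses have errors of order $2^{-N}$, and this separation of scales is what makes the induced map tractable. In applications errors are usually close to $\frac12$, and it would be valuable to know whether chaos persists in that regime. It also remains to determine how small a chaotic instance can be, and whether there is an instance that is chaotic for almost every point of the whole simplex.

\end{document}
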